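\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,longtable}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\hd}{\mathcal H^{d-1}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}

\begin{document}
\title{Poisson statistics of sphere arrangements with application to the metric dimension of random geometric graphs}
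\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vertices of a graph can be identified by their distances to a set of landmarks, and the least number of landmarks needed is the metric dimension.
For random geometric graphs, the standard model of a sensor network, this number has so far only been known up to diverging factors.
In this article we determine it up to a factor $1+o(1)$ for landmarks of any fixed range, in every dimension $d\ge2$ and whenever the mean degree tends to infinity.
Special cases are the location-domination number, the minimum size of an identifying code and, for dense graphs, the ordinary metric dimension, where we close the gap left by Lichev, Mitsche and Pra\l{}at.
The main tool is a convergence result for sphere arrangements: however the centres are selected from the random sample, the spheres cannot cut short segments more efficiently than a Poisson process does.
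\end{abstract}

\section{Introduction}
A vertex of a network can often be identified from its graph distances to a few selected vertices, so-called landmarks.
The least number of landmarks for which this works is the \emph{metric dimension} $\beta(G)$ of the graph $G$ \cite{Slater75,HararyMelter}.
It measures, for instance, how many sensors are needed to locate a fault or an intruder (see \cite{Survey} for an overview).

Real sensors have a limited range.
If a landmark only reports $d_k=\min\{d_G,k+1\}$ instead of the graph distance $d_G$, one obtains the \emph{truncated metric dimension} $\beta_k(G)$ \cite{Estrada,Truncated}.
Already the case $k=1$ is classical: up to an additive $1$ it is the location-domination number \cite{Slater88}, a close relative of the minimum size of an identifying code \cite{Karpovsky}.

For Erd\H{o}s--R\'enyi graphs such parameters were studied in \cite{FriezeCodes,BMP,DHM}.
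Sensor networks, however, are usually modelled by random geometric graphs, and here much less is known.
M\"uller and Sereni \cite{MullerSereni} computed the probability that a planar random geometric graph has an identifying code at all.
Lichev, Mitsche and Pra\l{}at \cite{LMP} bounded the metric dimension on the two-dimensional torus.
For $n$ vertices and a connection radius comparable to the size of the torus they obtained $\beta\gtrsim n^{2/3}/\log^{1/3}n$ and an upper bound that is larger by a power of $\log n$.
For sparser graphs their bounds are further apart, and they leave the true value as an open problem.
A similar logarithmic gap occurs in the work of Har-Peled and Jones \cite{HPJ} on separating random points by lines.
From these two works we take the idea that the cost is governed by unusually close pairs of points.
We are not aware of an asymptotic formula for any of the above parameters in a random geometric graph.

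In this article we prove such a formula for every fixed range $k$.
Let $X=\{X_1,\ldots,X_n\}$ be independent uniform points on the torus $\T=\R^d/\Z^d$, $d\ge2$, and let $G$ connect two points if their distance is at most $r=r_n\le\frac14$.
We only assume that
\[
\Delta=nr^d,
\]
which is proportional to the mean degree, tends to infinity.
We show that $\beta_k(G)$ is asymptotic in probability to
\begin{equation}\label{eq:t}
t=\left(\frac{(d+1)!\,\zeta(d+1)}{2(d-1)}\cdot\frac{Vn^2}{\log\Delta}\right)^{1/(d+1)}.
\end{equation}
Here, $\zeta$ is the Riemann zeta function and $V$ is the volume of the unit ball of the norm
\begin{equation}\label{eq:norm}
\|z\|=\int_\Sigma|z\cdot\nu|\dd\hd,
\qquad
\Sigma=\left\{x\in[-\tfrac12,\tfrac12)^d\,\middle|\,|x|\in\{r,2r,\ldots,kr\}\right\},
\end{equation}
on $\R^d$, where $\nu(x)=x/|x|$.
In the plane, and for $kr\le\frac12$, the formula reads
\[
\beta_k(G)=(1+o(1))\,n\left(\frac{3\pi\zeta(3)}{4k^2(k+1)^2\,\Delta\log\Delta}\right)^{1/3}.
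\]

The formula expresses a balance between entropy and probability.
Two vertices with a small difference vector $z$ are told apart by a random landmark with probability about $\|z\|$, and by at least one of $s$ random landmarks with probability about $1-e^{-s\|z\|}$.
Multiplying over all pairs suggests that $s$ given landmarks succeed with probability $e^{-I(s)}$, where
\begin{equation}\label{eq:I}
I(s)=-\frac{n^2}2\int_{\R^d}\log\left(1-e^{-s\|z\|}\right)\dd z=\frac{d!\,\zeta(d+1)Vn^2}{2s^d}.
\end{equation}
There are about $e^{s\log(n/s)}$ ways to choose the landmarks, and the two exponents agree at $s\sim t$.

The difficulty is that an optimal set of landmarks is not random.
Evenly spaced surfaces cut short segments more efficiently than independent ones, and even the absence of parallel surfaces does not enforce Poisson behaviour, as Kallenberg's line process \cite{Kallenberg} shows.
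Such structure has to be excluded for all subsets of the sample at once.

If $r$ stays bounded away from zero, then $G$ has bounded diameter and our result determines $\beta(G)$ itself.
This settles the dense case of the problem in \cite{LMP} and extends it to all dimensions.
For $r\to0$ we do not determine the untruncated parameter $\beta(G)$; there we only improve the upper bound.

\subsection{Contributions of the article}
The results are arranged as follows:
\begin{itemize}
\item In Section~\ref{sec:pairs} we approximate the close pairs of vertices by a Poisson point process.

\item In Section~\ref{sec:operator} we describe which segments are cut by the spheres around a landmark.
The associated convolution operator is smoothing, so that only few landmarks can correlate with a given oscillating function.

\item Section~\ref{sec:poisson} contains the main tool.
Simultaneously for all $S\subset X$ of size $O(t)$, a randomly placed short segment $[x,x+z]$ escapes all spheres around $S$ with probability at least $e^{-|S|\|z\|}-o(1)$, and for spread out $S$ the Poisson formula holds with equality.
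We first treat a small random fraction of $S$, using a union bound over fingerprints in the spirit of the container method \cite{KW,BMS,ST}, and then pass to all of $S$ by analytic continuation in the sampling rate.

\item In Section~\ref{sec:distance} we replace the graph distance by the Euclidean one.
The standard construction of short paths (see \cite{DMPP}) loses a power of $\log\Delta$ in the worst case, so we prove an averaged estimate which is uniform in the landmarks.

\item Section~\ref{sec:residual} shows that any small fraction of the close pairs, together with all other pairs, can be resolved by a small fraction of $t$ landmarks.

\item In Section~\ref{sec:main} we prove \eqref{eq:t}.
The lower bound is a first moment estimate.
The upper bound uses a truncated second moment, whose subexponential success probability is boosted by concentration as in \cite{Frieze}.
We then deduce the results on locating-dominating sets, identifying codes and the metric dimension.
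\end{itemize}

\subsection{Preliminaries and notation}
We identify $\T$ with $[-\frac12,\frac12)^d$, so that $|x-y|$ is the distance on the torus.
Integrals without a specified domain or measure are over $\T$ with respect to the volume $\vol$.
A vertex $w$ \emph{resolves} the pair $\{x,x'\}$ if $d_k(w,x)\neq d_k(w,x')$, and a set of vertices resolves the pair if one of its elements does.
Thus $\beta_k(G)$ is the least size of a set that resolves all pairs of distinct vertices.

Throughout, $d$ and $k$ are fixed and $n$ is sufficiently large.
We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ if also $b\lesssim a$.
The constants $C,c>0$ may depend on $d$, $k$ and on parameters that have been fixed, but not on $n$ or $r$.
An event holds \emph{with high probability} if its probability tends to one.
A random quantity is $o(a)$ if its ratio to $a$ tends to zero in probability; it is then bounded with high probability by a deterministic $o(a)$.
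The following symbols are used in all sections.

\begin{longtable}{@{}lp{11.8cm}}
$L$ & $L=\log\Delta$.\\[2pt]
$t$, $m$ & The number \eqref{eq:t} and $m=tL$, the order of the number of close pairs.\\[2pt]
$\tau$ & $\tau=tr^d$, the order of the number of landmarks in a ball of radius $r$.\\[2pt]
$\sigma$, $\ell$ & $\sigma=r/\tau$, the spatial resolution provided by $t$ landmarks, and $\ell=L\sigma$.\\[2pt]
$\rho$, $\Pi$ & $\rho=1/\lceil\tau^{3/4}/r\rceil$, and the operator which averages a function on $\T$ over the cubes of the grid of width $\rho$.\\[2pt]
$\cE$, $\cE^\circ$, $\mu$ & Close pairs, isolated close pairs and their intensity, see Definition~\ref{def:pairs}.\\[2pt]
$D$, $f_z$ & Euclidean version of $d_k$ and cutting function, see \eqref{eq:f}.\\[2pt]
$N_S$, $\phi_S$, $\Lambda_S$ & Number of cuts, indicator of no cut and local intensity, see \eqref{eq:NS}.
\end{longtable}

Since $\|z\|\simeq r^{d-1}|z|$, we have $V\simeq r^{-d(d-1)}$, and \eqref{eq:t} yields
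\begin{equation}\label{eq:scales}
\tau\simeq\left(\frac{\Delta^2}L\right)^{\frac1{d+1}},\qquad
\frac nt\simeq\left(\Delta^{d-1}L\right)^{\frac1{d+1}},\qquad
t\|z\|\simeq\frac{|z|}\sigma,\qquad
n^2\sigma^d\simeq m.
\end{equation}
In particular $t\gtrsim n^{2/(d+1)}/\log n$, and with $c_0=\frac1{3(d+1)}$ we have
\begin{equation}\label{eq:c0}
\frac tn\le\Delta^{-c_0},\qquad\frac\ell\rho\le\Delta^{-c_0},\qquad\frac nt\left(\frac\rho r\right)^{d-1}\le\Delta^{-c_0}.
\end{equation}

We use two standard inequalities for a function $Y$ of $M$ independent random variables \cite[Thms.\,3.1 and 6.2]{BLM}.
The Efron--Stein inequality states $\mathrm{Var}\,Y\le\sum_i\E(Y-Y_i)^2$ for any $Y_i$ that do not depend on the $i$th variable.
McDiarmid's inequality states $\P(|Y-\E Y|\ge u)\le2e^{-2u^2/M}$ if changing one variable changes $Y$ by at most $1$.

Finally, let $\cP$ be a Poisson point process with finite intensity $\mu$, and let $\psi>0$ be bounded.
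Then
\begin{equation}\label{eq:laplace}
\E\prod_{e\in\cP}\psi(e)=\exp\int(\psi-1)\dd\mu
\end{equation}
(see \cite{LastPenrose}).
Consequently, reweighting the law of $\cP$ by the normalized product gives a Poisson point process with intensity $\psi\mu$.
Moreover, if $\mu$ has mass $O(m)$ and $g$ is bounded, then $\sum_{e\in\cP}g(e)$ deviates from its mean by $\delta m$ with probability at most $2e^{-cm}$, where $c$ depends on $\delta$ and the two bounds.

\section{Close pairs}\label{sec:pairs}
The pairs that are expensive to resolve have a distance of order $\sigma$.
In this section we show that they essentially form a Poisson point process.

\begin{definition}[Short and close pairs]\label{def:pairs}
A pair of points is \emph{short} if their distance is at most $\ell$.
A vertex is \emph{crowded} if its component in the graph of short pairs of $X$ has at least three vertices.
For fixed $K\ge1$ let
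\[
Z=\{z\in\R^d\,|\,z_1>0,\ t\|z\|\le K\},\qquad\mu=n^2\dd x\dd z\quad\text{on }\T\times Z.
\]
The \emph{close pairs} of a finite set $Y\subset\T$ are $\cE(Y)=\{(x,z)\in\T\times Z\,|\,x,x+z\in Y\}$.
We partition $\T$ into cubic \emph{cells} of side $1/\lceil1/\ell\rceil$ and denote by $\cE^\circ(Y)$ the close pairs with $\{x,x+z\}=Y\cap Q$ for some cell $Q$.
\end{definition}

By \eqref{eq:scales}, close pairs are short.
From \eqref{eq:t} we get, for every measurable $g\ge0$,
\begin{equation}\label{eq:polar}
\int g(t\|z\|)\dd\mu=\frac{d(d-1)\,m}{(d+1)!\,\zeta(d+1)}\int_0^Kg(u)u^{d-1}\dd u,
\qquad\text{as well as}\qquad
I(s)=\frac{d-1}{d+1}\left(\frac ts\right)^dm.
\end{equation}

\begin{lemma}[Few crowded vertices]\label{lem:crowded}
The number of crowded vertices and the number of short pairs containing one are $o(t)$.
\end{lemma}
\begin{proof}
Both are bounded by a multiple of the number of paths of length two in the graph of short pairs.
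As $n\ell^d\simeq L^{d+1}t/n$, this number has expectation $\lesssim n(n\ell^d)^2\simeq tL^{2d+2}\,t/n=o(t)$.
\end{proof}

\begin{lemma}[Poisson approximation]\label{lem:poisson}
Fix $K\ge1$.
\begin{enumerate}[label=(\alph*)]
\item Let $Y$ consist of $n'\in[n-Kt,n]$ independent uniform points.
Then, uniformly in $n'$ and in measurable $\psi\colon\T\times Z\to[0,C]$,
\[
\E\prod_{e\in\cE^\circ(Y)}\psi(e)\le\exp\left(\int(\psi-1)\dd\mu+o(m)\right).
\]
\item Let $W=\{X_i\,|\,i\le\lceil n/L\rceil\}$.
One can couple $X$ with a Poisson point process $\cP$ of intensity $\mu$, independent of $W$, such that $\cP$, $\cE(X)$ and $\cE^\circ(X)$ differ in $o(m)$ elements.
\end{enumerate}
\end{lemma}
\begin{proof}
First let $Y$ be a Poisson point process on $\T$ with intensity $n'=(1+o(1))n$, and let $v\to0$ be its mean number of points per cell.
For a cell $Q$ let $\mu_Q$ be the restriction of $\mu$ to the pairs inside $Q$.
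The cells contribute independently to $\cE^\circ(Y)$, and $Q$ contributes at most one element, with intensity $e^{-v}(n'/n)^2\mu_Q=(1+o(1))\mu_Q$.
The measure $\mu-\sum_Q\mu_Q$ has mass $\lesssim m\sigma/\ell=o(m)$.
Hence $1+x\le e^x$ gives the estimate in (a) for this $Y$.
Conditioning on $|Y|=n'$ costs a factor $O(\sqrt n)=e^{o(m)}$, which proves (a).

For (b) we extend the sequence $X_1,X_2,\ldots$ indefinitely and let $Y$ consist of the $M$ points following $W$, where $M$ is an independent Poisson variable with mean $n(1-2/L)$.
Then $Y$ is a Poisson point process independent of $W$.
With high probability it lies in $X$ and contains all points of $X$ outside $W$ and the last $4n/L$ indices, so that $|\cE(X)\setminus\cE(Y)|=o(m)$.
For both $X$ and $Y$ the expected number of close pairs outside $\cE^\circ$ is $\lesssim m(\sigma/\ell+n\ell^d)=o(m)$.
Since $\mu_Q$ has mass $o(1)$, the contribution of $Q$ to $\cE^\circ(Y)$ can be coupled with a Poisson point process of intensity $\mu_Q$ such that the expected number of differences is $o(1)$ times that mass.
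We do this independently for all cells and add an independent Poisson point process of intensity $\mu-\sum_Q\mu_Q$.
\end{proof}

\section{Spherical cutting operator}\label{sec:operator}
The Euclidean counterpart of $d_k(w,x)$ is $D(x-w)$, where
\begin{equation}\label{eq:f}
D(x)=\min\{\lceil|x|/r\rceil,k+1\}.
\qquad\text{We set}\qquad
f_z(x)=\one\{D(x)\neq D(x+z)\}
\end{equation}
and say that $w$ \emph{cuts} the pair $(x,z)$ if $f_z(x-w)=1$.
Below we use the Fourier decay of spherical measures \cite[Ch.\,VIII, \S3]{Stein}:
for smooth $g$ on the unit sphere we have $|\int e^{-2\pi i\xi\cdot y}g(y)\dd\hd(y)|\le C|\xi|^{-(d-1)/2}$, where $C$ only depends on $d$ and on bounds for finitely many derivatives of $g$.

\begin{lemma}[Cutting function]\label{lem:f}
Let $0<|z|\le\ell$ and fix $\eps\in(0,1)$.
\begin{enumerate}[label=(\alph*)]
\item There is a function $\tilde f_z$ with $0\le\tilde f_z\le f_z$ almost everywhere and
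\[
(1-\eps)\|z\|\le\int\tilde f_z\le\int f_z\le\|z\|,
\]
whose Fourier coefficient at $\xi\in\Z^d\setminus\{0\}$ is bounded by $C_\eps\|z\|(r|\xi|)^{-(d-1)/2}$.
\item For all $w\neq w'$ in $\T$ we have
\[
\Pi\big(f_z(\cdot-w)\big)\lesssim\frac{|z|}\rho
\qquad\text{and}\qquad
\int f_z(x-w)f_z(x-w')\dd x\lesssim\|z\|\left(\frac{|z|}{|w-w'|}\right)^{1/2}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
A slab of width $\delta r$ meets a sphere of radius $\simeq r$ in an area $\lesssim\sqrt\delta\,r^{d-1}$; we use this in both parts.

(a) Apart from $x\in\{0,-z\}$, $f_z(x)=1$ requires the segment $[x,x+z]$ to meet $\Sigma$.
The map $\Sigma\times[0,1]\ni(y,s)\mapsto y-sz$ has Jacobian $|z\cdot\nu(y)|$, so $\int f_z\le\|z\|$.
Now take a smooth $\vartheta\colon\R\to[0,1]$ that equals $0$ below $1$ and $1$ above $2$, and for small $\delta>0$ set
\[
\chi(y)=\vartheta\left(\frac{|z\cdot\nu(y)|}{\delta|z|}\right)\prod_{i=1}^d\vartheta\left(\frac{1/2-|y_i|}{\delta r}\right).
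\]
Let $\tilde f_z$ be the density of the image of $\chi(y)|z\cdot\nu(y)|\dd\hd(y)\dd s$ under the above map.
If $\chi(y)>0$, then $s\mapsto|y+sz|$ is strictly monotone on $[-1,1]$, because $|z|/r\to0$.
A segment $[x,x+z]$ with $y$ in its interior therefore meets $\Sigma$ only in $y$ and has $f_z(x)=1$.
Thus $\tilde f_z\le f_z$.
Furthermore, $\int\tilde f_z=\int_\Sigma\chi|z\cdot\nu|\dd\hd\ge(1-C\sqrt\delta)\|z\|$, which fixes $\delta$.
After rescaling any of the $k$ spheres to the unit sphere, $\chi|z\cdot\nu|/|z|$ becomes a smooth function whose derivatives are bounded in terms of $\delta$.
This gives the Fourier bound, which survives the average over the translations by $sz$.

(b) Up to a nullset, $f_z(\cdot-w)$ is supported in $k$ shells of thickness $2|z|$ around $w$, and a sphere meets a cube of side $\rho$ in an area $\lesssim\rho^{d-1}$.
This proves the first bound.
For the second, only boundedly many lifts $w''\in\R^d$ of $w'$ matter, and each satisfies $|w''-w|\ge|w'-w|$.
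On a sphere of radius $\simeq r$ around $w$, the condition $\big||x-w''|-jr\big|\le|z|$ confines $x$ to a slab of width $\lesssim r|z|/|w-w'|$.
Integration over the radii yields the claim.
\end{proof}

\begin{lemma}[Smoothing]\label{lem:smoothing}
Let $\tilde f_z$ be as in Lemma~\ref{lem:f}, and let $u\colon\T\to[-1,1]$ satisfy $\Pi u=0$.
Then for all $a\in(0,1]$
\[
\vol\left\{|u*\tilde f_z|>a\|z\|\right\}\le C_\eps\,a^{-d-1}\left(\frac\rho r\right)^{d-1}.
\]
The same holds with $\tilde f_z$ replaced by its reflection.
\end{lemma}
\begin{proof}
Let $\varphi$ be a Schwartz function on $\R^d$ whose Fourier transform is bounded by $1$ and equals $1$ on the unit ball, and set $\varphi_R=R^d\varphi(R\,\cdot)$.
Since $u$ has mean zero on every cube of the grid, $|u*\varphi_R|\le C\rho R$ for $\rho R\le1$, where we may take $C\ge1$.
With $R=a/(2C\rho)$ we obtain $|u*\varphi_R*\tilde f_z|\le a\|z\|/2$.
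The remainder $(u-u*\varphi_R)*\tilde f_z$ only contains frequencies $|\xi|\ge R$, so its $L^2$-norm is at most $2C_\eps\|z\|(rR)^{-(d-1)/2}$.
Chebyshev's inequality concludes the proof.
\end{proof}

\section{Poisson statistics of sphere arrangements}\label{sec:poisson}
For a finite set $S\subset\T$ we define
\begin{equation}\label{eq:NS}
N_S(x,z)=\sum_{w\in S}f_z(x-w),\qquad\phi_S=\one\{N_S=0\},\qquad\Lambda_S=\Pi N_S,
\end{equation}
where $\Pi$ acts on $x$.
We call $S$ \emph{spread} if it contains no short pair.
The next result says that $N_S$ vanishes as often as a Poisson variable with mean $\Lambda_S$.

\begin{theorem}[Uniform Poisson statistics]\label{thm:cox}
Fix $K\ge1$.
Let $0<t\|z\|\le K$, and let $H\colon[0,\infty)\to[-K,K]$ be $K$-Lipschitz.
With $S$ and $T$ ranging over the subsets of $X$ of size at most $Kt$, we have
\begin{enumerate}[label=(\alph*)]
\item $\displaystyle\E\max_S\left(e^{-|S|\|z\|}-\int\phi_S\dd x\right)_+\to0$,
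\item $\displaystyle\E\max_{S\text{ spread},\,T}\left|\int\left(\phi_S-e^{-\Lambda_S}\right)H(\Lambda_T)\dd x\right|\to0$,
\end{enumerate}
uniformly in $z$ and $H$.
\end{theorem}

\begin{remark}[Integration over the difference vector]\label{rem:integrate}
By the uniformity we may let $H$ depend on $z$ and integrate over $z\in Z$ against a bounded weight.
The resulting integrals with respect to $\mu$ then have errors $o(m)$, simultaneously for all $S$ and $T$.
\end{remark}

\begin{proof}
The maxima are bounded, so it suffices to fix sequences of $z$ and $H$ and to prove convergence in probability.
We suppress $z$ and write $f_w=f_z(\cdot-w)$, so that $\int f_w\le K/t$.

\paragraph{Step 1: Small overlaps.}
Deleting $o(t)$ points from $S$ changes both terms in (a) by $o(1)$.
By Lemma~\ref{lem:crowded} we may thus restrict to sets $S$ in which every point belongs to at most one short pair.
For $w\in S$ let $S_w=\{w'\in S\,|\,|w'-w|>\ell\}$.
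Then $|S\setminus S_w|\le2$, and $S_w=S\setminus\{w\}$ if $S$ is spread.
Lemma~\ref{lem:f}(b) and \eqref{eq:c0} give, uniformly,
\begin{equation}\label{eq:overlap}
\Pi f_w\lesssim\Delta^{-c_0},\qquad
\int f_{w'}\Pi f_w=o(1/t)\ \text{ for all }w',\qquad
\int f_{w'}f_w=o(1/t)\ \text{ for }w'\in S_w.
\end{equation}

\paragraph{Step 2: Interpolation.}
If $S_0$ keeps each point of $S$ independently with probability $1/L$, then $L\Lambda_{S_0}$ has mean $\Lambda_S$ and variance at most $L\sum_{w\in S}(\Pi f_w)^2\lesssim L\Delta^{-c_0}\Lambda_S$.
Hence we can fix a subset $S_0\subset S$ with
\[
|S_0|\le3Kt/L\qquad\text{and}\qquad\int|L\Lambda_{S_0}-\Lambda_S|=o(1),
\]
and likewise $T_0\subset T$.
For $\theta\in[0,1]$ we set
\[
h_\theta=e^{-(1-\theta)L\Lambda_{S_0}}H(L\Lambda_{T_0}),\qquad
\Phi(\theta)=\int(1-\theta)^{N_S}h_\theta.
\]
The function $h_\theta$ is bounded by $K$, constant on the cubes of the grid, and determined by the small sets $S_0,T_0$.
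We have
\[
\Phi(1)-\Phi(0)=\int\left(\phi_S-e^{-\Lambda_S}\right)H(\Lambda_T)+o(1)
\]
and
\[
\Phi'(\theta)=-\sum_{w\in S}\int f_w(1-\theta)^{N_S-f_w}h_\theta+\int L\Lambda_{S_0}(1-\theta)^{N_S}h_\theta.
\]
In the last integral we replace $L\Lambda_{S_0}$ by $\Lambda_S=\sum_w\Pi f_w$ and then, in the summand of $w$, $N_S$ by $N_{S_w}$.
By \eqref{eq:overlap} the total error is $o(1)$.
Moreover, $N_S-f_w\ge N_{S_w}$, with equality if $S$ is spread.
In terms of the polynomials
\[
F_w(\eta)=\int(f_w-\Pi f_w)(1-\eta)^{N_{S_w}}h_\theta
\]
we obtain $\Phi'(\theta)=-\sum_wF_w(\theta)+o(1)$ for spread $S$, and $\Phi'(\theta)\ge-\sum_wF_w(\theta)-o(1)$ for general $S$ and $H=1$.
Jensen's inequality gives $\int e^{-\Lambda_S}\ge e^{-|S|\|z\|}$.
Since $\sum_w|F_w(\theta)|\le2K^3$, both (a) and (b) follow by dominated convergence once we show, for each fixed $\theta\in(0,1)$,
\begin{equation}\label{eq:goal}
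\max_{S,T}\sum_{w\in S}|F_w(\theta)|\to0\qquad\text{in probability.}
\end{equation}

\paragraph{Step 3: Few vertices correlate with a small set.}
Fix $\delta,\eps\in(0,1)$ and set $\gamma=c_0\delta/12$.
Given subsets $A,S_0,T_0\subset X$ of size at most $\gamma t$, call a point $w\in\T$ \emph{anomalous} if
\[
\left|\int(f_w-\Pi f_w)\phi_Ah_\theta\right|>\frac\eps t.
\]
This integral equals $\int f_wu$ for $u=(\phi_A-\Pi\phi_A)h_\theta$, and we have $|u|\le K$ and $\Pi u=0$.
We apply Lemmas~\ref{lem:f}(a) and \ref{lem:smoothing} with both parameters equal to $\eps/(2K^2)$.
They show that the anomalous points have volume $p\le C_\eps(\rho/r)^{d-1}$, so that $np/t\le C_\eps\Delta^{-c_0}$ by \eqref{eq:c0}.

For fixed index sets of $A,S_0,T_0$, the other vertices are independent of $u$.
The probability that at least $\delta t$ of them are anomalous is thus at most $(enp/(\delta t))^{\delta t}\le e^{-c_0\delta m/2}$.
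There are at most $(en/(\gamma t))^{3\gamma t}\le e^{c_0\delta m/4}$ triples of index sets.
With high probability, therefore, every triple has at most $\delta t$ anomalous vertices outside $A\cup S_0\cup T_0$.
We assume this from now on.
Note that $\gamma$ does not depend on $\eps$.

\paragraph{Step 4: Small sampling rates.}
Fix $S,T$ and $0<\eta<\gamma'=\gamma/(2K)$, and let $A$ keep each point of $S$ independently with probability $\eta$.
The random variable
\[
Y_w=\int(f_w-\Pi f_w)\phi_{A\cap S_w}h_\theta
\]
has mean $F_w(\eta)$.
Deleting a point $w'\in A\cap S_w$ from $A$ changes it by at most
\[
K\int(f_w+\Pi f_w)\one\{f_{w'}=N_{A\cap S_w}=1\}.
\]
Each of these quantities is $o(1/t)$ by \eqref{eq:overlap}, and their sum over $w'\in A\cap S_w$ is at most $2K^2/t$.
The Efron--Stein inequality thus gives $\mathrm{Var}\,Y_w=o(t^{-2})$.
Consequently, with probability at least $(1-\eta)^2-o(1)\ge\frac12$ we have $A\subset S_w$, $|A|\le\gamma t$ and $|Y_w-F_w(\eta)|\le\eps/t$.
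If $|F_w(\eta)|>2\eps/t$, then on this event $w$ lies outside $A$ and is anomalous for $(A,S_0,T_0)$.
Taking expectations over $A$ and using Step~3, we find
\[
\#\{w\in S\,|\,t|F_w(\eta)|>2\eps\}\le2\delta t+|S_0\cup T_0|\le3\delta t.
\]

\paragraph{Step 5: Analytic continuation.}
By Fubini's theorem, all but $6\delta t$ points $w\in S$ satisfy $t|F_w|\le2\eps$ on a subset of $(0,\gamma')$ of measure at least $\gamma'/2$.
In addition, $t|F_w|\le2K^2$ on the complex disc $|1-\eta|\le1$.
For a holomorphic function, these two bounds imply a bound $\omega(\eps)$ at the point $\theta$, where $\omega$ only depends on $K,\gamma',\theta$ and tends to zero with $\eps$.
Indeed, otherwise Montel's theorem would provide a holomorphic limit function on the open disc that is nonzero at $\theta$ but vanishes on the limes superior of the subsets, which has positive measure.
Hence
\[
\sum_{w\in S}|F_w(\theta)|\le K\omega(\eps)+12K^2\delta.
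\]
Letting first $\eps\to0$ and then $\delta\to0$ proves \eqref{eq:goal}.
\end{proof}

\section{Graph distance}\label{sec:distance}
We always have $d_k(w,x)\ge D(x-w)$ for vertices $w,x$, and we call $x$ \emph{defective} for $w$ if the inequality is strict.
Here we show that defects are negligible for every choice of landmarks.

\begin{lemma}[Volume of the unreached region]\label{lem:unreached}
Fix $w\in\T$ and take at least $n/2$ independent uniform relay points.
Let $B$ be the set of all $x\in\T$ with $2\le j=\lceil|x-w|/r\rceil\le k$ that cannot be reached from $w$ via relay points in at most $j$ steps of length at most $r$.
Then $(\E\,\vol(B)^p)^{1/p}=o(1/t)$, uniformly in integers $1\le p\le L$.
\end{lemma}
\begin{proof}
Call $jr-|x-w|$ the depth of $x$.
For $u$ at most this depth, consider the $j-1$ cylinders with centres $w+\frac ij(x-w)$, $0<i<j$, axis $x-w$, length $u/(2k)$ and radius $\sqrt{ru/(8k)}$.
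If each contains a relay point, then $x\notin B$, since the resulting steps have squared length at most
\[
\left(r-\frac u{2k}\right)^2+\frac{ru}{2k}\le r^2.
\]
For $u=a\sigma$, by \eqref{eq:scales}, the mean number of relay points in a cylinder is $\gtrsim\Delta(a/\tau)^{(d+1)/2}\simeq a^{(d+1)/2}L^{1/2}$.
We set $\kappa=L^{-1/(2d+2)}$ and distinguish three zones.

The points of depth at most $\kappa\sigma$ have volume $\lesssim\kappa\sigma r^{d-1}=\kappa/t$.

A point of depth at least $L^2\sigma$ lies in $B$ with probability at most $ke^{-cL^3}$.
The contribution of this zone thus has $L^p$-norm $\lesssim r^de^{-cL^2}=o(1/t)$.

The remaining zone $A$ has volume $\lesssim L^2/t$, and here we use $u=\kappa\sigma$.
Any $i$ disjoint cylinders are all empty with probability at most $q^i$, where $q=\exp(-cL^{1/4})$.
The cylinders have diameter $\lesssim r\tau^{-1/2}$, and their centres have distance at least $r/2$ from $w$.
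If a cylinder of $x\in A$ is to meet a prescribed cylinder, then the direction of $x-w$ must lie in one of boundedly many caps of radius $\lesssim\tau^{-1/2}$.
This confines $x$ to a set of volume $\lesssim\tau^{-1/2}L^2/t$.
Now write $\vol(A\cap B)^p$ as an integral over $x_1,\ldots,x_p\in A$, sum over the choice of one empty cylinder per point, and keep a factor $q$ for every cylinder that is disjoint from all earlier ones.
Integrating over $x_p,\ldots,x_1$ in turn gives
\[
\left(\E\,\vol(A\cap B)^p\right)^{1/p}\lesssim\frac{L^2}t\left(q+p\tau^{-1/2}\right)=o(1/t).
\]
Minkowski's inequality combines the three estimates.
\end{proof}

\begin{lemma}[Cutting versus resolving]\label{lem:defects}
Fix $K\ge1$.
Simultaneously for all $S\subset X$ with $|S|\le Kt$, the close pairs cut by $S$ and those resolved by $S$ differ in $o(m)$ elements.
\end{lemma}
\begin{proof}
Let $M_w$ be the number of close pairs without crowded vertices that have an endpoint which is defective for the vertex $w$.
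By Lemma~\ref{lem:crowded} it suffices to show $\max_S\sum_{w\in S}M_w=o(m)$.

The pairs counted by $M_w$ are disjoint and do not contain $w$.
If we select $p\le L$ of them and use only the remaining vertices as relay points, then the defective endpoints lie in the set $B$ of Lemma~\ref{lem:unreached}.
Therefore
\[
\E\big[M_w(M_w-1)\cdots(M_w-p+1)\big]\le\big(2n^2\vol(Z)\big)^p\,\E\,\vol(B)^p\le(\kappa'L)^p
\]
for some $\kappa'=o(1)$.
Fix $\delta\in(0,\frac12)$ and take $p=\lceil\delta L\rceil$.
If $M_w\ge2p$, the product on the left is at least $M_wp^{p-1}$, so
\[
\E\big[M_w\one\{M_w\ge2p\}\big]\le p\,(\kappa'/\delta)^p\le\Delta^{-2}.
\]
The sum of $M_w\one\{M_w\ge2p\}$ over all vertices thus has expectation at most $n\Delta^{-2}=o(t)$.
With high probability, every $S$ then satisfies $\sum_{w\in S}M_w\le2pKt+o(t)\le3K\delta m$, and $\delta$ was arbitrary.
\end{proof}

\section{Residual pairs}\label{sec:residual}
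The second moment argument of Section~\ref{sec:main} leaves a small fraction of the close pairs unresolved, and we have no control over which ones.
Resolving them one by one would cost a multiple of $tL$ landmarks, so each further landmark has to serve many pairs.
For this purpose adjacency suffices.
We say that $w$ \emph{splits} a pair if exactly one of its two points has distance at most $r$ from $w$.
A vertex that splits a pair also resolves it.
In this section, implicit constants only depend on $d$ and $k$.

\begin{lemma}[Splitting many pairs at once]\label{lem:many}
There are $\delta_0,c>0$ such that with high probability the following holds for all $y\in[L^{-2},\delta_0]$ that are powers of two.
Among any $\lceil ym\rceil$ disjoint pairs of vertices with distances in $[y\sigma,\ell]$, at least $cL/\log(1/y)$ are split by one and the same vertex.
\end{lemma}
\begin{proof}
Set $\eps_0=c_0/(d+3)$, $M=\lceil ym\rceil$, $a=y^{-3}$ and $q=\lfloor\eps_0L/\log a\rfloor$, so that $q\simeq L/\log(1/y)$.

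\paragraph{Step 1: A potential for randomly placed pairs.}
Fix $z_1,\ldots,z_M\in\R^d$ with $y\sigma\le|z_i|\le\ell$, and let $x_1,\ldots,x_M$ be independent uniform points.
Let $f^i(w)$ indicate that $w$ splits $\{x_i,x_i+z_i\}$, and set $N_i=f^1+\ldots+f^i$.
We claim
\begin{equation}\label{eq:many}
\P\left(\vol\{N_M\ge q\}<\Delta^{-2\eps_0}\right)\le2^M\left(5\Delta^{-\eps_0}\right)^{M/2}.
\end{equation}
To this end we use exponential weights, normalized on each cube of the grid,
\[
\Phi_i=\Pi\,a^{\min\{N_i,q\}}\in[1,\Delta^{\eps_0}],\qquad
g_i=\frac{a^{N_i}\one\{N_i<q\}}{\Phi_i}\in[0,\Delta^{\eps_0}].
\]
They satisfy $\Phi_{i+1}=\Phi_i\big(1+(a-1)\Pi(g_if^{i+1})\big)$.
Almost everywhere, $f^i$ is the cutting function for range one, so the results of Section~\ref{sec:operator} apply to it.
Lemma~\ref{lem:f}(b) and \eqref{eq:c0} give $(a-1)\Pi(g_if^{i+1})\lesssim L^6\Delta^{\eps_0-c_0}\to0$, and hence
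\begin{equation}\label{eq:increment}
\int\log\Phi_{i+1}-\int\log\Phi_i\ge\frac{a-1}2\int g_if^{i+1}.
\end{equation}

Suppose $\vol\{N_i\ge q\}<\Delta^{-2\eps_0}$.
Then $1-\Pi g_i$ is nonnegative with integral at most $\Delta^{-\eps_0}$.
Let $\tilde f$ be the minorant from Lemma~\ref{lem:f}(a) for range one, $z=z_{i+1}$ and $\eps=\frac12$, so that $\int\tilde f\gtrsim y/t$.
We have
\[
\int g_if^{i+1}\ge\int\tilde f-\big((1-\Pi g_i)*\tilde f\big)(x_{i+1})+\big((g_i-\Pi g_i)*\tilde f\big)(x_{i+1}).
\]
Conditionally on $x_1,\ldots,x_i$, the first convolution exceeds $\frac14\int\tilde f$ with probability at most $4\Delta^{-\eps_0}$, by Markov's inequality.
By Lemma~\ref{lem:smoothing}, the modulus of the second one does so with probability at most $C\Delta^{(d+1)\eps_0-c_0}\le\Delta^{-\eps_0}$.
Call the step \emph{bad} if the volume condition holds and one of these two events occurs.

If $\vol\{N_M\ge q\}<\Delta^{-2\eps_0}$, then the volume condition holds at every step.
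If in addition at most half of the steps are bad, then \eqref{eq:increment} yields
\[
\eps_0L\ge\int\log\Phi_M\gtrsim\frac{May}t\ge\frac Ly,
\]
which is impossible for $y\le\delta_0$ and $\delta_0$ small.
A union bound over the set of bad steps gives \eqref{eq:many}.

\paragraph{Step 2: Union bound over the families of pairs.}
The expected number of families of $M$ disjoint short pairs in $X$ is at most $(Cn^2\ell^d)^M/M!\le L^{(d+3)M}$.
Given the indices and difference vectors of such a family, its positions are independent and uniform, and so are the at least $n/2$ other vertices.
These vertices miss a set of volume $\Delta^{-2\eps_0}$ with probability at most $\exp(-n\Delta^{-2\eps_0}/2)\le e^{-ML}$, by \eqref{eq:c0}.
Together with \eqref{eq:many}, the expected number of families with distances in $[y\sigma,\ell]$ of which no vertex splits $q$ pairs is at most $e^{-\eps_0ML/4}\le e^{-\eps_0t/4}$.
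It remains to sum over the $O(\log L)$ values of $y$.
\end{proof}

\begin{theorem}[Completion to a resolving set]\label{thm:completion}
There is a constant $C$ such that for every sufficiently small $\delta>0$ one can choose $K\ge1$ with the following property, which holds with probability at least $1-C\delta-o(1)$.
For every family $\mathcal R$ of at most $\delta m$ close pairs there is a set $S'\subset X$ with
\[
|S'|\le C\delta\log(1/\delta)\,t
\]
that resolves all pairs in $\mathcal R$ and all pairs that are not close.
Moreover, $S'$ is dominating, and it splits each of these pairs that is split by any vertex at all.
\end{theorem}
\begin{proof}
We start with the first $\lceil\delta t\rceil$ vertices.
A pair at distance $u\le2r$ is split by a uniform point with probability $\gtrsim r^{d-1}u=u/(t\sigma)$.
The expected number of unsplit pairs with distance in $[A\sigma,2r]$ is therefore
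\[
\lesssim m\int_A^\infty e^{-c\delta v}v^{d-1}\dd v.
\]
For $A=L$ this is $o(t)$.
Pairs that are not close have distance $\gtrsim K\sigma$, and we choose $K$ so that the corresponding bound is at most $\delta^2m$.
Next we add all undominated vertices, whose expected number is at most $ne^{-c\delta\tau}=o(t)$.
Our set is now dominating and hence splits all pairs at distance larger than $2r$.
By Markov's inequality and Lemma~\ref{lem:crowded}, with probability at least $1-\delta-o(1)$ we are left with at most $2\delta m$ disjoint short pairs and $o(t)$ further pairs.

The expected number of pairs at distance below $y\sigma$ is $\lesssim y^2m$.
With probability $1-O(\delta)$ there are thus at most $ym$ such pairs, simultaneously for all powers of two $y\le\delta$.
As long as the number of remaining disjoint short pairs lies in $(2ym,4ym]$ for a power of two $y\ge L^{-2}$, Lemma~\ref{lem:many} provides a vertex that splits $cL/\log(1/y)$ of them, and we add it.
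This takes $\lesssim y\log(1/y)\,t$ vertices for each $y$ and $\lesssim\delta\log(1/\delta)\,t$ in total.
Afterwards only $4m/L^2+o(t)=o(t)$ pairs remain.
For each of them we add a vertex that splits it if there is one, and an endpoint otherwise.
\end{proof}

\section{Asymptotic number of landmarks}\label{sec:main}
We now combine the previous sections.

\begin{theorem}[Truncated metric dimension]\label{thm:main}
Fix $d\ge2$ and $k\ge1$, and let $r=r_n\in(0,\frac14]$ satisfy $nr^d\to\infty$.
Then, with $t$ from \eqref{eq:t},
\[
\frac{\beta_k(G)}t\to1\qquad\text{in probability.}
\]
\end{theorem}

\begin{remark}[Explicit constant]\label{rem:constant}
Let $\omega_j$ be the volume of the unit ball in $\R^j$.
If $kr\le\frac12$, then $\Sigma$ consists of full spheres, and \eqref{eq:norm} gives
\[
V=\omega_d\left(2\omega_{d-1}r^{d-1}\sum_{j=1}^kj^{d-1}\right)^{-d}.
\]
\end{remark}

\begin{proof}
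Fix $\eps\in(0,1)$.
For an integer $s\simeq t$, constants $K\ge1$ and $b\in(0,1)$, and $S\subset\T$ we define on $\T\times Z$ the functions
\[
\lambda=s\|z\|,\qquad\pi=1-be^{-\lambda},\qquad\psi_S=\frac{1-b\phi_S}\pi.
\]
The weight $\psi_S$ rewards pairs that are cut by $S$.
The parameter $b$ keeps it bounded above and away from zero.
Note that \eqref{eq:scales} implies $\log(n/s)=(\frac{d-1}{d+1}+o(1))L$.

\paragraph{Lower bound.}
Let $s=\lfloor(1-\eps)t\rfloor$ and $J=\int\log(1/\pi)\dd\mu$.
By \eqref{eq:polar} and monotone convergence, $J/I(s)$ is arbitrarily close to $1$ for $K$ large and $b$ close to $1$.
Since $I(s)\ge\frac{d-1}{d+1}m$, we can fix $K$, $b$ and $\delta>0$ such that
\begin{equation}\label{eq:entropy}
\log\binom ns\le J-3\delta m.
\end{equation}
Call a set $S$ of $s$ points \emph{regular} if $\int(\psi_S-1)\dd\mu\le\delta m$.
As $\psi_S-1=b(e^{-\lambda}-\phi_S)/\pi$, Theorem~\ref{thm:cox}(a) and Remark~\ref{rem:integrate} show that with high probability all subsets of $X$ of size $s$ are regular.

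If $\beta_k(G)\le s$, then some $S\subset X$ of size exactly $s$ resolves all pairs.
By Lemma~\ref{lem:defects} it cuts all but $o(m)$ close pairs, and $\psi_S=1/\pi$ on the pairs it cuts.
Lemma~\ref{lem:poisson}(b) gives $\sum_{e\in\cE^\circ(X)}\log(1/\pi(e))=J+o(m)$.
Furthermore, $\cE^\circ(X)$ and $\cE^\circ(X\setminus S)$ differ in at most $s=o(m)$ cells.
Outside an event of vanishing probability, $\beta_k(G)\le s$ thus implies that a regular set $S\subset X$ satisfies
\[
\prod_{e\in\cE^\circ(X\setminus S)}\psi_S(e)\ge e^{J-\delta m}.
\]
For fixed indices, $X\setminus S$ is independent of $S$.
By Lemma~\ref{lem:poisson}(a) and Markov's inequality, the expected number of such sets is at most $\binom nse^{-J+2\delta m+o(m)}$, which tends to zero by \eqref{eq:entropy}.

\paragraph{Upper bound.}
Let $s=\lceil(1+\eps)t\rceil$.
Fix a small $\delta>0$ and take $K$ from Theorem~\ref{thm:completion}.
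By \eqref{eq:polar} and dominated convergence we can fix $b$ so close to $1$ that
\begin{equation}\label{eq:b}
\int\frac{(1-b)e^{-\lambda}}\pi\dd\mu\le\frac{\delta m}4.
\end{equation}
Let $W$ and $\cP$ be as in Lemma~\ref{lem:poisson}(b).
We will find $s$ points of $W$ that cut most pairs of $\cP$.

\paragraph{Step 1: Balanced sets.}
Let $W'$ consist of those points of $W$ that have no other point of $W$ within distance $\ell$.
All subsets of $W'$ are spread, and $\E|W\setminus W'|=o(|W|)$ because $n\ell^d\to0$.
If $S$ consists of $s$ independent uniform points, then by Lemma~\ref{lem:f} the variable $\Lambda_S(x,z)$ has mean $\lambda+o(1)$ and variance $o(1)$, uniformly on $\T\times Z$.
This applies to a uniformly chosen $s$-subset of $W$, which can be turned into a uniformly chosen $s$-subset of $W'$ by exchanging $o(s)$ points on average.
With high probability, therefore, the family $\cS$ of all $s$-subsets $S\subset W'$ with
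\begin{equation}\label{eq:balanced}
\int|\Lambda_S-\lambda|\dd\mu\le\eps_nm
\end{equation}
contains at least half of all $s$-subsets of $W'$, for a suitable deterministic sequence $\eps_n\to0$.

We define
\[
H_1(a)=\log\left(1-be^{-(\lambda-a)_+}\right),\qquad H_2=e^{-H_1},
\]
and apply Theorem~\ref{thm:cox}(b) and Remark~\ref{rem:integrate}, with a larger constant, to $H\in\{1,H_1,H_2\}$ and the subsets of $W$ of size at most $2s$.
From now on we condition on a realization of $W$ for which all of these estimates hold and $|W'|\ge|W|/2$.
The remaining randomness is that of $\cP$.

\paragraph{Step 2: Information carried by a subset.}
For $T\subset S\in\cS$ we set
\[
\psi_T^*=\frac{1-b\phi_Te^{-(\lambda-\Lambda_T)_+}}\pi
\qquad\text{and}\qquad
a=\min\{\Lambda_T,\lambda\}.
\]
One should think of $\psi_T^*$ as the expected value of $\psi_S$ when only $T$ is known.
Let also $S'\in\cS$ with $S\cap S'=T$.
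By \eqref{eq:balanced} and $\Lambda_T\le\Lambda_S$, the functions $\Lambda_T$, $\Lambda_S$, $\Lambda_{S'}$ and $\Lambda_{S\cup S'}$ equal $a$, $\lambda$, $\lambda$ and $2\lambda-a$ up to errors $o(m)$ in $L^1(\mu)$.
In integrals against the functions $H(\Lambda_T)=H(a)$ of Step~1 we may thus replace
\[
\phi_T,\quad\phi_S,\quad\phi_{S'},\quad\phi_{S\cup S'}
\qquad\text{by}\qquad
e^{-a},\quad e^{-\lambda},\quad e^{-\lambda},\quad e^{a-2\lambda},
\]
at a uniform cost $o(m)$.
The first two replacements do not involve $S'$ and hold for all $T\subset S$.
Together with \eqref{eq:b} this first gives
\begin{equation}\label{eq:first}
\int(\psi_S-1)\dd\mu=o(m),\qquad\int\phi_S\psi_S\dd\mu\le\frac{\delta m}4+o(m).
\end{equation}
Next we have the identity
\[
\pi\,\frac{\psi_S\psi_{S'}}{\psi_T^*}=1-\phi_T+\left(\phi_T-b\phi_S-b\phi_{S'}+b^2\phi_{S\cup S'}\right)H_2(\Lambda_T).
\]
The replacement turns its right-hand side into $1-e^{-a}+e^{-a}(1-be^{a-\lambda})=\pi$, so that
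\begin{equation}\label{eq:second}
\int\left(\frac{\psi_S\psi_{S'}}{\psi_T^*}-1\right)\dd\mu=o(m).
\end{equation}
Finally, the replacement turns $\psi_S\log\psi_T^*=(\phi_T-b\phi_S)H_1(\Lambda_T)/\pi-\psi_S\log\pi$ into
\[
j(a)=\frac{e^{-a}-be^{-\lambda}}\pi\log\left(1-be^{a-\lambda}\right)-\log\pi
=\frac{be^{-\lambda}}\pi\left(-1+\sum_{i\ge1}\frac{(be^{a-\lambda})^i}{i(i+1)}\right)-\log\pi.
\]
The series shows that $j$ is convex on $[0,\lambda]$.
From the first expression we read off $j(0)=0$ and $j(\lambda)\le-\log(1-e^{-\lambda})$.
Hence $j(a)\le-\frac a\lambda\log(1-e^{-\lambda})$.
Since $\int a\dd x\le|T|\|z\|=\lambda|T|/s$, we conclude from \eqref{eq:I} that
\begin{equation}\label{eq:information}
\int\psi_S\log\psi_T^*\dd\mu\le\frac{|T|}sI(s)+o(m).
\end{equation}

\paragraph{Step 3: Second moment.}
Fix $\eps'>0$ and write $\Psi_S=\prod_{e\in\cP}\psi_S(e)$ and $\Psi_T^*=\prod_{e\in\cP}\psi_T^*(e)$.
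Let $A_S$ be the event that
\[
\sum_{e\in\cP}\phi_S(e)\le\frac{\delta m}2
\qquad\text{and}\qquad
\log\Psi_T^*\le\frac{|T|}sI(s)+\eps'm\quad\text{for all }T\subset S.
\]
Under the law reweighted by $\Psi_S$, the process $\cP$ is Poisson with intensity $\psi_S\mu$.
By \eqref{eq:first} and \eqref{eq:information}, each of the $2^s+1=e^{o(m)}$ conditions then fails with probability at most $2e^{-cm}$.
As $\E\Psi_S=e^{o(m)}$ by \eqref{eq:laplace} and \eqref{eq:first}, the variable
\[
Y=\frac1{|\cS|}\sum_{S\in\cS}\Psi_S\one_{A_S}
\]
satisfies $\E Y=e^{o(m)}$.
For $T=S\cap S'$, the definition of $A_S$ together with \eqref{eq:laplace} and \eqref{eq:second} gives
\[
\E\big[\Psi_S\Psi_{S'}\one_{A_S}\big]
\le e^{\frac{|T|}sI(s)+\eps'm}\,\E\left[\frac{\Psi_S\Psi_{S'}}{\Psi_T^*}\right]
\le e^{\frac{|T|}sI(s)+\eps'm+o(m)}.
\]
For given $S$, the proportion of $S'\in\cS$ with $|S\cap S'|=i$ is at most $2\binom si(s/|W'|)^i$.
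Moreover, by \eqref{eq:polar} and the choice of $s$,
\[
\frac{I(s)}s\le\frac{d-1}{d+1}\,\frac L{(1+\eps)^{d+1}}\le\log\frac{|W'|}s.
\]
Summing over $i$ yields $\E Y^2\le2^{s+1}e^{\eps'm+o(m)}$.
Therefore
\begin{equation}\label{eq:positive}
\P(Y>0)\ge\frac{(\E Y)^2}{\E Y^2}\ge e^{-2\eps'm}.
\end{equation}

\paragraph{Step 4: Concentration and completion.}
Let $U=\min_{S\in\cS}\sum_{e\in\cP}\phi_S(e)$ be the least number of uncut pairs.
Adding or moving one point of $\cP$ changes $U$ by at most $1$.
McDiarmid's inequality applies conditionally on $|\cP|$, the conditional mean is $1$-Lipschitz in $|\cP|$, and $|\cP|$ is Poisson with mean $O(m)$.
Hence there is a number $u_n$ with
\[
\P(|U-u_n|\ge\delta m/8)\le e^{-c'm},
\]
where $c'>0$ does not depend on $\eps'$.
Since $Y>0$ implies $U\le\delta m/2$, the choice $2\eps'<c'$ in \eqref{eq:positive} forces $u_n\le5\delta m/8$.
Thus $U\le3\delta m/4$ with high probability.

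By Lemma~\ref{lem:poisson}(b), a minimizing set $S$ cuts all but $3\delta m/4+o(m)$ close pairs of $X$.
By Lemma~\ref{lem:defects} it resolves all but $\delta m$ of them.
Theorem~\ref{thm:completion} now gives
\[
\beta_k(G)\le\lceil(1+\eps)t\rceil+C\delta\log(1/\delta)\,t
\]
with probability at least $1-C\delta-o(1)$.
Since $\eps$ and $\delta$ were arbitrary, the proof is complete.
\end{proof}

It remains to translate the theorem to the classical parameters.
A \emph{locating-dominating set} is a dominating set in which the vertices outside the set have pairwise different neighbourhoods.
An \emph{identifying code} is a dominating set that splits all pairs of vertices; it need not exist \cite{MullerSereni}.

\begin{corollary}[Locating-dominating sets and identifying codes]
Let $r\le\frac14$ and $nr^d\to\infty$, and let $t$ be given by \eqref{eq:t} with $k=1$.
The smallest locating-dominating set of $G$ has size $(1+o(1))t$.
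For every $\eps>0$, with high probability either $G$ has no identifying code or the smallest one has size between $(1-\eps)t$ and $(1+\eps)t$.
In the plane,
\[
t=\left(\frac{3\pi\zeta(3)}{16}\right)^{1/3}\frac n{(\Delta\log\Delta)^{1/3}}.
\]
\end{corollary}
\begin{proof}
Both kinds of sets resolve all pairs for $k=1$.
Conversely, a set that resolves all pairs leaves at most one vertex undominated, and adding this vertex makes it locating-dominating.
This proves the first claim and the lower bound in the second.
For the upper bound, take the set $S$ from Step~4 above.
For $k=1$ it splits every pair that it cuts, unless the pair contains a point of $S$.
By Lemma~\ref{lem:crowded} the latter concerns at most $s+o(t)=o(m)$ close pairs.
We apply Theorem~\ref{thm:completion} to the close pairs not split by $S$.
If an identifying code exists, then every pair is split by some vertex, and $S\cup S'$ is an identifying code.
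\end{proof}

\begin{corollary}[Metric dimension]
Let $d\ge2$.
\begin{enumerate}[label=(\alph*)]
\item Let $r\in[r_0,\frac14]$ for a fixed $r_0>0$, and let $V_\infty$ be the volume of the unit ball of \eqref{eq:norm} when all positive multiples of $r$ are admitted as radii.
Then
\[
\beta(G)=(1+o(1))\left(\frac{(d+1)!\,\zeta(d+1)}{2(d-1)}\cdot\frac{V_\infty n^2}{\log n}\right)^{1/(d+1)}.
\]
In particular, $\beta(G)=(1+o(1))(3\zeta(3)V_\infty n^2/\log n)^{1/3}$ in the plane.
\item If $r\to0$ and $\Delta\to\infty$, then $\beta(G)=o\big(n\,(\Delta^{d-1}\log\Delta)^{-1/(d+1)}\big)$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (a), with high probability every ball of radius $r/4$ contains a vertex.
Following a shortest segment in steps of length at most $r/2$ then shows that $G$ has diameter at most $k=\lceil\sqrt d/r_0\rceil$.
For this $k$ we have $\beta(G)=\beta_k(G)$ and $V=V_\infty$, and $\log\Delta\sim\log n$.
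In (b) we use $\beta(G)\le\beta_k(G)$ for every fixed $k$, together with Theorem~\ref{thm:main} and Remark~\ref{rem:constant}, and let $k\to\infty$.
\end{proof}

\end{document}
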